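\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\OER}{\mathrm{OER}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Worst-case FDR in Segmentation]{Failure and Restoration of FDR-Control in Multiscale Change-point Segmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The segmentation method FDRSeg of Li, Munk and Sieling was published with the bound $2\alpha/(1-\alpha)$ on its false discovery rate (FDR), and its authors conjectured the bound $\alpha$. We show that both bounds are false. For every sample size $n\ge 11$ the worst-case FDR tends to $2/3$ as $\alpha\to0$, and the published bound already fails for $n=3$ and $\alpha=0.001$. If only surplus jumps are counted, the conjecture holds for all sufficiently small $\alpha$, and the optimal bound over all signals and sample sizes is exactly $\alpha/(1+\alpha)$. We then restore FDR control by a pruning step, which gives FDR at most $\alpha$ for every $\alpha\in(0,1)$, every sample size and every signal. The step runs in polynomial time, needs no sample splitting, and preserves the localization rate of FDRSeg.
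\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider the Gaussian regression model
\begin{equation}\label{model}
Y_i=\mu_i+\varepsilon_i,\qquad i=0,\ldots,n-1,
\end{equation}
with independent standard normal errors; the known noise level has been scaled to one. An index $\tau\in\{1,\ldots,n-1\}$ is a \emph{change-point} if $\Delta_\tau:=\mu_\tau-\mu_{\tau-1}\neq0$. The $K$ change-points divide the indices into $K+1$ \emph{segments}. All intervals are sets of integers, $[a,b)=\{a,\ldots,b-1\}$, and $|I|$ denotes the cardinality of $I$.

Frick et al.~\cite{FMS} estimate $\mu$ by a step function with the fewest jumps that passes a multiscale test in the style of D\"umbgen and Spokoiny~\cite{DS}. Their method bounds the probability of overestimating $K$, which costs power when $K$ is large. Li, Munk and Sieling~\cite{LMS} introduced FDRSeg in order to control instead a false discovery rate in the spirit of~\cite{BH}. Their main result~\cite[Theorem~2.2]{LMS} states that
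\begin{equation}\label{claim}
\FDR\le\frac{2\alpha}{1-\alpha}\qquad\text{for all $n$, all $\mu$ and }0<\alpha<1/3,
\end{equation}
where $\alpha$ is the tuning parameter. On the basis of simulations they conjectured that $\FDR\le\alpha$~\cite[Remark~2.3]{LMS}. Liu and Li~\cite[Theorem~5]{LL} later stated the bound $\alpha$ for a quantile variant, MUSCLE, with a proof that relies on~\cite[Lemma~A.2]{LMS}.

Other procedures reach FDR control by different routes. Chen et al.~\cite{CRYZ} obtain asymptotic control by sample splitting. Wei et al.~\cite{WBRC} obtain finite sample control for intervals reported by a detector, using sample splitting or permutations conditioned on detection. Davis and Walther~\cite{DW} obtain finite sample control for intervals chosen from a multiscale family, with optimal detection constants in certain regimes. Both~\cite{DW} and~\cite{WBRC} list FDRSeg and MUSCLE as FDR controlling methods, and we know of no earlier counterexample to~\eqref{claim}.

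\subsection{FDRSeg and its error rates}

For $x\in\R^n$ and an interval $J$ put $Z_J(x):=|J|^{-1/2}\sum_{i\in J}x_i$, and write $\bar x_J$ for the mean of $x$ on $J$. Let $\pen(s):=\sqrt{2\log(e/\min\{s,1\})}$ for $s>0$, and
\[
T_I(Y,c):=\max_{J\subset I}\bigl\{|Z_J(Y-c)|-\pen(|J|/|I|)\bigr\},
\]
where $J$ runs over intervals. The local quantiles are
\[
q_\alpha(m):=\min\bigl\{q:\P\{T_I(\varepsilon,\bar\varepsilon_I)>q\}\le\alpha\bigr\},\qquad |I|=m.
\]
Call $I$ \emph{feasible} if $T_I(Y,c)\le q_\alpha(|I|)$ for some $c\in\R$, and call such a $c$ \emph{admissible}. Singletons are always feasible. FDRSeg partitions $[0,n)$ into the least possible number $\hat K+1$ of feasible intervals, which we call \emph{pieces}. Among these partitions and their admissible values it chooses by least squares.

Given points $0<t_1<\cdots<t_k<n$, put $t_0=0$ and $t_{k+1}=n$. The \emph{cell} of $t_i$ is
\[
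V_i:=\Bigl[\bigl\lceil (t_{i-1}+t_i)/2\bigr\rceil,\ \bigl\lceil (t_i+t_{i+1})/2\bigr\rceil\Bigr),\qquad 1\le i\le k.
\]
The cells are disjoint and $t_i\in V_i$. As in~\cite{LMS}, $t_i$ is a \emph{true discovery} if $V_i$ contains a change-point, and a \emph{false discovery} otherwise. Write $\TD$ and $\FD$ for their numbers. The false discovery rate and the overestimation rate (cf.~\cite{LL}) are
\begin{equation}\label{rates}
\FDR:=\E\left[\frac{\FD}{\hat K+1}\right],\qquad
\OER:=\E\left[\frac{(\hat K-K)_+}{\hat K+1}\right].
\end{equation}
Since $\TD\le K$, we have $\OER\le\FDR$.

\subsection{Contribution}

We prove three main results. First, FDRSeg satisfies neither~\eqref{claim} nor any other FDR bound that vanishes with $\alpha$: for each $n\ge11$ its worst-case FDR tends to exactly $2/3$. The bound $\alpha$ fails for MUSCLE as well. Second, for small $\alpha$ the worst-case OER of FDRSeg is exactly $\alpha/(1+\alpha)$. Third, pruning the output of FDRSeg, or of any other method, gives $\FDR\le\alpha$ on the whole range $0<\alpha<1$.

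Several of our tools are borrowed. Splitting an interval at a violated constraint is the idea of~\cite[Lemma~A.1]{LMS}. Sparse approximating families of intervals are due to Walther~\cite{Wal} and Rivera and Walther~\cite{RW}. Certifying a change by a multiresolution fit of a constant is the principle of Fryzlewicz~\cite{Fry}, and Verzelen et al.~\cite{VFLR} prune arbitrary candidate change-points with family-wise guarantees. Our certification rule is a self-consistency condition in the sense of Blanchard and Roquain~\cite{BR}, and its analysis is related to the FDR-linking theorem of Su~\cite{Su}. The independence of tests on disjoint intervals is also used in~\cite{DW}, following~\cite{NF}.

\subsection{Plan of the paper}

Section~\ref{sec:rates} treats the two error rates of FDRSeg. Section~\ref{sec:method} defines the pruning step and states its FDR control. Section~\ref{sec:risk} bounds the number of change-points that pruning can lose, and Section~\ref{sec:impl} describes the computation. Section~\ref{sec:concl} records what remains open. The proofs are collected in the appendix. Throughout, $C$ denotes absolute constants that may change from line to line.

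\section{Error rates of FDRSeg}\label{sec:rates}

Our first result determines the worst-case FDR as $\alpha\to0$.

\begin{thm}\label{thm:fdr}
There are absolute constants $C,\kappa>0$ such that, for all $n\ge11$ and $\alpha\in(0,1)$, FDRSeg satisfies
\[
\frac23-C\alpha^\kappa\ \le\ \sup_{\mu\in\R^n}\FDR\ \le\ \frac23+\frac{n^2\alpha}{6}.
\]
In particular, for all sufficiently small $\alpha$, both~\eqref{claim} and the conjecture $\FDR\le\alpha$ fail at every $n\ge11$.
\end{thm}

\begin{proof}
This is shown in Appendix~\ref{app:fdr}.
\end{proof}

The proof applies to every partition into the least number of feasible pieces. Replacing least squares by another selection rule therefore cannot help. The constants in the lower bound are poor, so we add an explicit example with a single jump.

\begin{prop}\label{prop:three}
For $n=3$, $\mu=(0,0,5)$ and $\alpha=0.001$, FDRSeg has $\FDR>0.0026>2\alpha/(1-\alpha)$.
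\end{prop}

\begin{proof}
This is shown in Appendix~\ref{app:three}.
\end{proof}

\begin{rem}[The published proof]
Lemma~A.1 of~\cite{LMS} bounds $\E[\FD\mid\TD=0]$ by reducing to a constant signal. However, the signal need not be constant when there is no true discovery. For the signal with $n=11$ in Appendix~\ref{app:fdr}, we have $\TD=0$ and $\FD=2$ with probability tending to one as $\alpha\to0$. Thus Lemmas~A.1 and~A.2 of~\cite{LMS} are false as stated.

The risk bounds of~\cite{LMS} are not affected. They use~\eqref{claim} only to bound $\P\{\hat K>K\}$. Each segment of $\mu$ is infeasible with probability at most $\alpha$, so $\P\{\hat K>K\}\le(K+1)\alpha$, which is stronger than the bound needed there.
\end{rem}

\begin{rem}[MUSCLE]\label{rem:muscle}
In the median regression model of~\cite{LL}, for every $\alpha\in(0,1)$ there are independent observations for which MUSCLE has $\FDR\ge(1-\alpha)^2/2$, with FDR as in~\eqref{rates}. This exceeds $\alpha$ for all $\alpha<2-\sqrt3\approx0.27$. The example is given in Appendix~\ref{app:muscle}.
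\end{rem}

In these examples the false discoveries are misplaced jumps. For surplus jumps and small $\alpha$, more than the conjectured bound is true.

\begin{thm}\label{thm:oer}
There is an absolute constant $\alpha_0>0$ such that FDRSeg has the following properties for $0<\alpha\le\alpha_0$.
\begin{itemize}
\item[(i)] $\E(\hat K-K)_+\le(K+1)\alpha$ for all $n$ and $\mu$.
\item[(ii)] $\displaystyle\sup_{n\ge1}\ \sup_{\mu\in\R^n}\OER=\frac{\alpha}{1+\alpha}$.
\end{itemize}
Moreover, $\OER=o(\alpha)$ as $\alpha\to0$, uniformly over all $n$ and all signals without a segment of length two.
\end{thm}

\begin{proof}
This is shown in Appendix~\ref{app:oer}.
\end{proof}

\begin{rem}[Large jumps]
Fix $n$, $\alpha\le\alpha_0$ and the change-points, and let $\min_\tau|\Delta_\tau|\to\infty$. With probability tending to one every change-point is then estimated exactly, so that $\FD=\hat K-K$. Hence $\limsup\FDR\le\alpha/(1+\alpha)$ in this limit.
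\end{rem}

\section{Pruning method and FDR control}\label{sec:method}

FDRSeg may place a jump because of observations outside its cell. We require instead that each cell contain its own evidence. For $\rho>0$ and an interval $V$ let
\[
S_\rho(V):=\min_{c\in\R}\ \max_{J\subset V}\bigl\{|Z_J(Y-c)|-\pen(\rho|J|/n)\bigr\}.
\]
This statistic is nondecreasing in $\rho$ and, with respect to inclusion, in $V$. For a segmentation with $k$ jumps we use $\rho=k+1$, so that $|J|$ is compared with the average length of a piece.

The critical value is defined by pure noise. Let $M_\rho(q)$ be the largest number of pairwise disjoint intervals $J\subset[0,n)$ with $|Z_J(\varepsilon)|>q+\pen(\rho|J|/n)$, and put
\begin{equation}\label{qstar}
W(q):=\max_{0\le k<n}\frac{\min\{M_{k+1}(q),k\}}{k+1},\qquad
q^*:=\min\{q\ge0:\E W(q)\le\alpha\}.
\end{equation}
The minimum exists because $W$ is right-continuous and decreases to zero. It depends only on $n$ and $\alpha$. A set $\{t_1<\cdots<t_k\}$ is \emph{certified} if $S_{k+1}(V_i)>q^*$ for each of its cells. The empty set is certified.

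Let $\cP=\{t_1<\cdots<t_r\}\subset\{1,\ldots,n-1\}$ be a \emph{pilot} set, for instance the output of FDRSeg, and put $t_{r+1}=n$. The pilot may depend on the data in any way. For each $k=0,\ldots,r$ we form a subset $\cP_k$ by visiting $t_1,\ldots,t_r$ in order. With $t^-$ the last point retained so far, or $t^-=0$ if there is none, we retain $t_i$ if and only if
\begin{equation}\label{rule}
S_{k+1}\Bigl(\bigl[\lceil(t^-+t_i)/2\rceil,\ \lceil(t_i+t_{i+1})/2\rceil\bigr)\Bigr)>q^*.
\end{equation}
The \emph{pruned segmentation} is $\hat\cP:=\cP_{\hat k}$, where $\hat k:=\max\{k:|\cP_k|\ge k\}$.

\begin{thm}\label{thm:prune}
Assume model~\eqref{model}, with arbitrary $n$, $\mu$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] We have
\[
\E\left[\max_{\mathcal T\ \mathrm{certified}}\frac{\FD(\mathcal T)}{|\mathcal T|+1}\right]\le\alpha .
\]
For every pilot, $\hat\cP$ is certified, and hence has $\FDR\le\alpha$. A certified pilot is returned unchanged.
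\item[(ii)] Uniformly in $n$, $q^*\le\sqrt{2\log(1/\alpha)}+C$.
\end{itemize}
\end{thm}

\begin{proof}
This is shown in Appendix~\ref{app:prune}.
\end{proof}

Part (i) follows quickly from the calibration~\eqref{qstar}. Part (ii) shows that the calibration is cheap: $q^*$ obeys a bound of the same form as the quantiles of FDRSeg~\cite[Lemma~A.3]{LMS}.

\section{Risk bounds for the pruned segmentation}\label{sec:risk}

The next result concerns any chosen set of change-points. The remaining jumps may be arbitrarily small.

\begin{thm}\label{thm:power}
Let $\cG$ be a set of $g\ge1$ change-points and let $x\ge0$. For each $\tau\in\cG$ let $h_\tau\ge1$ and $\delta_\tau\ge0$ be integers such that both segments adjacent to $\tau$ are longer than $2(\delta_\tau+4h_\tau)$, and
\begin{equation}\label{energy}
\tfrac12|\Delta_\tau|\sqrt{h_\tau}\ \ge\ q^*+\pen\Bigl(\frac{g h_\tau}{2n}\Bigr)+x.
\end{equation}
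Let $N_0$ count the $\tau\in\cG$ with no point of $\cP$ within distance $\delta_\tau$, and let $N$ count those with no point of $\hat\cP$ within distance $\delta_\tau+4h_\tau$.
\begin{itemize}
\item[(i)] $\E N\le2\,\E N_0+ge^{-x^2}$ and $\P\{N>0\}\le\P\{N_0>0\}+ge^{-x^2}$.
\item[(ii)] If $g=K$, then $\P\{|\cP|=K,\ N_0=0,\ \hat\cP\ne\cP\}\le Ke^{-x^2}$.
\end{itemize}
\end{thm}

\begin{proof}
This is shown in Appendix~\ref{app:power}.
\end{proof}

\begin{rem}[FDRSeg as pilot]
Suppose that $\log(1/\alpha)=O(\log n)$, that the jumps are bounded away from zero, and that all segments are longer than a sufficiently large multiple of $\log n$. Then we may take $x^2=2\log n$ and $h_\tau=O(\log n)$. So pruning preserves the localization error $O(\log n)$ of~\cite[Theorem~3.1]{LMS}, which is the rate $\log(n)/n$ on the unit interval.
\end{rem}

\begin{rem}[Adaptation to the number of jumps]
The pilot $\cP=\{1,\ldots,n-1\}$ gives a stand-alone method, with $\delta_\tau=0$ and $N_0=0$. Suppose that all segments have length at least $\ell\ge9$, and take $h_\tau=\lfloor\ell/9\rfloor$. The expected fraction of missed change-points is then at most $e^{-x^2}$ once
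\[
\min_\tau|\Delta_\tau|\sqrt\ell\ \ge\ C\Bigl(\sqrt{\log(1/\alpha)}+\sqrt{\log\bigl(en/(K\ell)\bigr)}+x\Bigr).
\]
If $K\ell$ is of order $n$, the right-hand side stays bounded as $K$ and $n$ grow. In contrast to~\cite{DW}, we do not obtain sharp detection constants.
\end{rem}

\section{Implementation}\label{sec:impl}

Fix $\rho$ and put $r_J=(q^*+\pen(\rho|J|/n))/\sqrt{|J|}$. Then $S_\rho(V)>q^*$ if and only if
\[
\max_{J\subset V}(\bar Y_J-r_J)>\min_{J\subset V}(\bar Y_J+r_J).
\]
Every proper subinterval of $[a,b)$ lies in $[a+1,b)$ or in $[a,b-1)$. Both sides can therefore be tabulated for all $V$ in $O(n^2)$ operations, and pruning costs $O((|\cP|+1)n^2)$ in total. The count $M_\rho(q)$ is computed greedily, by repeatedly choosing the eligible interval that ends first. Like $q_\alpha(m)$, the value $q^*$ can thus be approximated in advance by simulation. Our theorems refer to the exact critical values.

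\section{Conclusion and discussion}\label{sec:concl}

For small $\alpha$, FDRSeg controls the proportion of surplus jumps at the exact level $\alpha/(1+\alpha)$, while its FDR can be close to $2/3$. Certifying each jump within its cell gives FDR control at every level.

Three questions remain open. Our constant $\alpha_0$ comes from an asymptotic argument and is not explicit, and we do not know the full range on which Theorem~\ref{thm:oer} holds. The upper bound in Theorem~\ref{thm:fdr} matches the lower bound only when $n^2\alpha\to0$, and we have not proved that the limit $2/3$ is uniform in $n$. Finally, our examples do not decide whether the unpruned FDRSeg violates~\eqref{claim} at levels such as $\alpha=0.05$.

\appendix
\section{Technical proofs}

Write $Z_J=Z_J(\varepsilon)$, let $\bar\Phi$ be the standard normal tail function, and define $z$ by $2\bar\Phi(z)=\alpha$. For $a,b\ge0$ we use the elementary bounds
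\begin{equation}\label{tails}
2\bar\Phi(a)\le e^{-a^2/2},\qquad \bar\Phi(a+b)\le e^{-ab-b^2/2}\,\bar\Phi(a).
\end{equation}
Also $\alpha\ge e^{-z^2/2}/(Cz)$ for $z\ge1$. For $J\subset I$ the variable $Z_J(\varepsilon-\bar\varepsilon_I)$ has variance $1-|J|/|I|$. Considering a single $J$ gives
\begin{equation}\label{qlower}
q_\alpha(m)+\pen(j/m)\ge z\sqrt{1-j/m},\qquad 1\le j<m.
\end{equation}

For $I=\{0,1\}$ we have $T_I(\varepsilon,\bar\varepsilon_I)=\max\{|\varepsilon_0-\varepsilon_1|/2-\pen(1/2),-\sqrt2\}$. For $\alpha\le1/2$ this gives $q_\alpha(2)=z/\sqrt2-\pen(1/2)$, and hence
\begin{equation}\label{pair}
\{i,i+1\}\text{ is feasible}\iff|Y_{i+1}-Y_i|\le\sqrt2\,z .
\end{equation}
The mean of a feasible pair is admissible.

Feasibility of $I$ is unchanged if a constant is added to the data on $I$. Moreover, for fixed $n$ and $\alpha$ the singleton constraints bound the range of the data on every feasible interval. Consequently, as $|\Delta_\tau|\to\infty$, with probability tending to one no feasible interval contains both $\tau-1$ and $\tau$.

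\subsection{Proof of Theorem~\ref{thm:fdr}}\label{app:fdr}

For $11\le m\le21$ let
\[
v=(-0.38,\ 1.38,\ \underbrace{0,\ldots,0}_{m-4},\ 1.38,\ -0.38)\in\R^m .
\]
We call the two entries $1.38$ \emph{peaks}.

\begin{lem}\label{lem:block}
Let $z\ge2\cdot10^4$ and $Y=zv+\varepsilon$, with $\max_i|\varepsilon_i|\le10^{-4}z$. Then the unique partition of $[0,m)$ into the least number of feasible pieces is $[0,5)$, $[5,m-5)$, $[m-5,m)$.
\end{lem}

\begin{proof}
Put $\theta_l=\sqrt{1-1/l}$. An interval $I$ of length $l\in[2,21]$ has at most $231$ subintervals $J$, and each $Z_J(\varepsilon-\bar\varepsilon_I)$ has variance at most $\theta_l^2$. Since $231e^{-8}<1$, a union bound and~\eqref{tails} give $q_\alpha(l)\le\theta_l(z+4)$. Together with~\eqref{qlower} for $j=1$ and $\pen(1/21)<3$, this yields
\[
|q_\alpha(l)+\pen(j/l)-\theta_lz|\le7,\qquad1\le j\le l\le21.
\]
For $l=1$ the left-hand side is zero. Further, $|Z_J|\le5\cdot10^{-4}z$ for all $J$. With $\eta=10^{-3}$ and $D(I):=\min_c\max_{J\subset I}|Z_J(v-c)|$, division by $z$ shows that
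\[
D(I)\le\theta_{|I|}-\eta\ \Longrightarrow\ I\text{ is feasible}\ \Longrightarrow\ D(I)\le\theta_{|I|}+\eta .
\]
We draw three conclusions.

(a) A feasible interval containing the first two entries, or the last two, has length at least $5$. Indeed, $D(I)\ge(1.38+0.38)/2=0.88$, whereas $\theta_4+\eta<0.868$.

(b) A feasible interval containing a peak contains at most three zeros. Suppose it contains exactly $k\ge4$ zeros. The constraints on the peak and on the run of zeros give
\[
1.38\le(\theta_{|I|}+\eta)(1+k^{-1/2}).
\]
For $k\ge7$ the right-hand side is less than $1.001\cdot1.378<1.38$. For $k=4,5,6$ the interval does not reach the other peak, so $|I|\le k+2$. The right-hand side is then less than $1.371$, $1.342$ and $1.319$, respectively. Each case is a contradiction.

(c) The three stated pieces are feasible. On $[0,5)$ take $c=1/2$. The residuals are $(-0.88,0.88,-0.5,-0.5,-0.5)$. The maxima of $|Z_J(v-c)|$ over $|J|=1,\ldots,5$ are
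\[
0.88,\quad 1/\sqrt2,\quad \sqrt3/2,\quad 1/2,\quad 1.5/\sqrt5,
\]
and all are smaller than $0.893<\theta_5-\eta$. The last piece is symmetric. The middle piece is a singleton, or has length at least two and $D=0$.

By (b), the peaks lie in different pieces, and these cover at most six of the $m-4\ge7$ zeros. So a third piece lies between them. If there are exactly three pieces, the first contains the first two entries, and by (a) and (b) it has length $5$. The same holds for the last piece. Now (c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
\emph{Lower bound.} By enlarging $C$ we may assume $z\ge2\cdot10^4$. Divide $[0,n)$ into $B$ blocks with lengths in $[11,21]$. On the $j$th block let $\mu=zv+jH$, with $v$ of the appropriate length. As $H\to\infty$, with probability tending to one no feasible interval meets two blocks. On this event FDRSeg induces a minimal partition of each block.

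Call a block good if $|\varepsilon_i|\le10^{-4}z$ throughout it. Shift a good block to $[0,m)$. By Lemma~\ref{lem:block}, its interior estimated change-points are $5$ and $m-5$, and the union of their cells is $[3,m-2)$. The interior change-points of $\mu$ are $1,2,m-2,m-1$. So both discoveries are false. If $b$ blocks are not good, then
\[
\frac{\FD}{\hat K+1}\ge\frac{2(B-b)}{3(B-b)+21b}\ge\frac23-\frac{14b}{3B}.
\]
Finally, $\E[b/B]\le21\exp(-10^{-8}z^2/2)\le C\alpha^\kappa$ for some absolute $\kappa>0$. Letting $H\to\infty$ proves the lower bound.

\emph{Upper bound.} An interval on which $\mu$ is constant is infeasible with probability at most $\alpha$, and fewer than $n^2/2$ intervals have length at least two. So with probability at least $1-n^2\alpha/2$, all intervals of constancy are feasible.

On this event there are no three consecutive false discoveries $t_{i-1},t_i,t_{i+1}$. Otherwise $\mu$ would be constant on $[t_{i-1},t_{i+1})$, and deleting $t_i$ would contradict minimality. Hence $\FD\le2(\TD+1)$, that is, $\FD/(\hat K+1)\le2/3$. Off the event the ratio is at most one, and the bound follows.
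\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}\label{app:three}

Let $I=[0,3)$ and $s=3.6\sqrt{2/3}$. Each residual $\varepsilon_i-\bar\varepsilon_I$ has variance $2/3$, and $6\bar\Phi(3.6)<0.001$. So with probability at least $1-\alpha$ all three have modulus at most $s$. The residuals sum to zero, and thus on this event
\[
T_I(\varepsilon,\bar\varepsilon_I)\le\max\bigl\{s-\pen(\tfrac13),\ s/\sqrt2-\pen(\tfrac23),\ -\sqrt2\bigr\}=s-\pen(\tfrac13).
\]
Therefore $q_\alpha(3)+\pen(1/3)\le s$, and $I$ is infeasible whenever $Y_2-Y_0>2s$.

The variables $U_1=(Y_2-Y_0)/\sqrt2$ and $U_2=(2Y_1-Y_0-Y_2)/\sqrt6$ are independent and normal, with variance one and means $5/\sqrt2$ and $-5/\sqrt6$. Consider the event
\[
A=\{4.16<U_1<6.5,\ \ 0<\sqrt3\,U_2<6.5\}.
\]
On $A$ the interval $I$ is infeasible, since $\sqrt2\,s<4.16$. We have
\[
Y_2-Y_1=(U_1-\sqrt3\,U_2)/\sqrt2,\qquad Y_1-Y_0=(U_1+\sqrt3\,U_2)/\sqrt2 .
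\]
As $z>3.29$, the pair $\{1,2\}$ is feasible on $A$ by~\eqref{pair}, with its mean admissible. Also $|Y_2-Y_1|<|Y_1-Y_0|$. Hence $\hat K=1$ and least squares places the jump at $1$. Its cell $[1,2)$ does not contain the change-point $2$. So
\begin{align*}
\FDR\ge\tfrac12\P(A)&\ge\tfrac12\bigl(\bar\Phi(0.63)-\bar\Phi(2.96)\bigr)\bigl(\bar\Phi(2.05)-\bar\Phi(5.7)\bigr)\\
&>\tfrac12\cdot0.26\cdot0.02=0.0026,
\end{align*}
while $2\alpha/(1-\alpha)<0.0021$. \qed

\subsection{The example in Remark~\ref{rem:muscle}}\label{app:muscle}

The median model of~\cite{LL} consists of independent observations $X_i$ with $\P\{X_i\le f_i\}=1/2$ for a step signal $f$. MUSCLE also minimizes the number of pieces. To test a value $c$ on a piece, it discards the first index of the piece and replaces $|Z_J(Y-c)|$ in $T_I$ by $\sqrt{2L_J}$. Here $L_J$ is the log-likelihood ratio for the hypothesis that the indicators $\mathbf 1\{X_i\le c\}$, $i\in J$, are fair coins. The critical value is the $(1-\alpha)$-quantile under fair coins. Under that law $\P\{L_J>x\}\le2e^{-x}$ by Chernoff's bound. So for fixed $\alpha$ all thresholds for $\sqrt{2L_J}$ are $O(\sqrt{\log n})$.

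Let $n=10a$ and take four consecutive blocks of lengths $a,4a,4a,a$. On these blocks let $f=-1,0,0,1$, and let $X_i$ be uniform on
\[
\{-2,-\tfrac12\},\qquad\{-2,\tfrac12\},\qquad\{-\tfrac12,2\},\qquad\{\tfrac12,2\},
\]
respectively. The change-points of $f$ are $a$ and $9a$.

For every $c$ the indicators are constant on block 1 or on block 3, and also on block 2 or on block 4. A constant run $J$ has $L_J=|J|\log2$. So for large $a$ no feasible piece contains $a$ indices from each of blocks 1 and 3, or from each of blocks 2 and 4. Thus $\hat K\ge1$, and if $\hat K=1$ the jump lies between $4a$ and $6a$. Its cell is then contained in $[2a,8a)$, so it is false.

The step function with values $-1$ and $1$ and its jump at $5a$ turns all indicators into fair coins. It passes both tests with probability at least $(1-\alpha)^2$. Hence $\FDR\ge(1-\alpha)^2/2$. Mixing each law with a sufficiently small proportion of the normal law with mean $f_i$ and variance one makes the medians unique, and changes the FDR by arbitrarily little. \qed

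\subsection{An approximating family of intervals}

The following lemma is used for both Theorem~\ref{thm:oer} and Theorem~\ref{thm:prune}. Fix $q\ge10$ and $L>0$, and let $u(j):=q+\pen(j/L)$ for real $j>0$. The functions $\sqrt j\,u(j)$ and $\sqrt j\,(u(j)-1)$ are increasing, and
\begin{equation}\label{ushift}
u(j)\le u(d)\le u(j)+\sqrt{2\log(j/d)},\qquad0<d\le j.
\end{equation}

For $h\in\{1,2,4,\ldots\}$ put $d_h=\lceil h/u(h)^3\rceil$. If $J=[a,b)\subset[0,n)$ and $h\le|J|<2h$, let $J^\circ$ be obtained by rounding $a$ up and $b$ down to multiples of $d_h$. Fewer than $h/u(h)^3$ points are removed at each end, so $h/2\le|J^\circ|<2h$. Let $\cN_h$ be the set of these $J^\circ$, and let $\cN=\bigcup_h\cN_h$. Counting left endpoints and lengths gives
\begin{equation}\label{count}
|\cN_h|\le\frac n{d_h}\cdot\frac{2h}{d_h}\le\frac{2n}{h}\,u(h)^6.
\end{equation}

\begin{lem}\label{lem:net}
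\begin{itemize}
\item[(i)] Let $x\in\R^n$. Every interval $J$ with $|Z_J(x)|>u(|J|)$ contains some $J'\in\cN$ with $|Z_{J'}(x)|>u(|J'|)-1$.
\item[(ii)] For every $s>0$,
\[
\sum_{J\in\cN,\ |J|\le sL}\P\{|Z_J|>u(|J|)-2\}\le C\,\frac nL\,q^6e^{-(q-2)^2/2-(q-4)\pen(4s)}.
\]
In particular, the sum over all $J\in\cN$ is at most $C(n/L)e^{-(q-3)^2/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $J$ is minimal under inclusion with $|Z_J(x)|>u(|J|)$. Let $h\le|J|<2h$, $w=u(h)\ge10$ and $d=h/w^3$. By minimality and~\eqref{ushift}, the sum of $x$ over either end piece of $J\setminus J^\circ$ has modulus at most
\[
\sqrt d\,u(d)\le\sqrt h\,w^{-3/2}\bigl(w+\sqrt{6\log w}\bigr)\le\sqrt h/2 .
\]
Hence $|\sum_{i\in J^\circ}x_i|>\sqrt{|J|}\,(u(|J|)-1)\ge\sqrt{|J^\circ|}\,(u(|J^\circ|)-1)$.

(ii) Put $p_h=\pen(2h/L)$. For $J\in\cN_h$ we have $u(|J|)\ge q+p_h$. Also $u(h)^6\le(q+p_h+2)^6\le Cq^6e^{p_h}$ and $e^{-p_h^2/2}\le\min\{2h/L,1\}$. By~\eqref{tails} and~\eqref{count}, the contribution of $\cN_h$ is at most
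\[
C\,\frac nL\,q^6e^{-(q-2)^2/2-(q-4)p_h}\cdot\min\Bigl\{1,\frac L{2h}\Bigr\}e^{-p_h}.
\]
Only levels with $h\le2sL$ contribute, and for these $p_h\ge\pen(4s)$. Finally,
\[
\sum_h\min\Bigl\{1,\frac L{2h}\Bigr\}e^{-p_h}\le2+\sum_{k\ge0}e^{-\sqrt{2k\log2}}<\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oer}}\label{app:oer}

The quantile $q_\alpha(m)$ is calibrated at $c=\bar\varepsilon_I$, whereas feasibility allows any $c$. For $m\ge3$ this freedom gains enough to pay for a union bound.

\begin{lem}\label{lem:witness}
There is a function $\gamma(\alpha)=o(\alpha)$, as $\alpha\to0$, with the following property. For $Y=\varepsilon$ and every $m\ge3$, the event that $I=[0,m)$ is infeasible is covered by finitely many events whose probabilities sum to at most $\gamma(\alpha)$. Each of these events is determined by the sums of $\varepsilon$ over at most two fixed subintervals of $I$.
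\end{lem}

\begin{proof}
All estimates below hold for sufficiently small $\alpha$, uniformly in $m\ge3$. Write $q=q_\alpha(m)$.

\emph{Step 1: the size of $q$.} Taking $j=\lfloor m/2\rfloor$ in~\eqref{qlower} gives $q\ge z/2$. Next, $T_I(\varepsilon,\bar\varepsilon_I)\le T_I(\varepsilon,0)+|Z_I|$. By Lemma~\ref{lem:net}, with $n=L=m$ and $2z$ in place of $q$, the right-hand side exceeds $4z$ with probability at most $Ce^{-(2z-3)^2/2}<\alpha$. Thus $z/2\le q\le4z$.

Put $p=\pen(1/q)\sim\sqrt{2\log q}$. Taking $j=\lceil m/q\rceil$ in~\eqref{qlower} gives
\begin{equation}\label{zupper}
z\le\frac{q+p}{\sqrt{1-1/m}}\ \text{ if }m\le q,\qquad
z\le\frac{q+p}{\sqrt{1-2/q}}\le q+p+2\ \text{ if }m>q.
\end{equation}

\emph{Step 2: the events.} Use $u$ and $\cN$ with $n=L=m$ and this $q$. Call $J\in\cN\cup\{I\}$ \emph{short} if $|J|\le mq^{-4}$, and \emph{long} otherwise. Put $w_J=u(|J|)-1\ge q$. Our events are
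\begin{itemize}
\item[(E1)] $|Z_I|>q^2/2$;
\item[(E2)] $|Z_J|>u(|J|)-2$, for each short $J$;
\item[(E3)] $|\bar\varepsilon_J-\bar\varepsilon_{J'}|>w_J/\sqrt{|J|}+w_{J'}/\sqrt{|J'|}$, for each pair of long $J,J'$.
\end{itemize}
Suppose that none occurs. The closed real intervals with centers $\bar\varepsilon_J$ and radii $w_J/\sqrt{|J|}$, for long $J$, intersect pairwise. So they have a common point $c$. The constraint for $J=I$ gives $\sqrt m\,|c|\le q^2/2+q+1\le q^2$, and hence $\sqrt{|J|}\,|c|\le1$ for short $J$. Therefore $|Z_J(\varepsilon-c)|\le u(|J|)-1$ for all $J\in\cN$. By Lemma~\ref{lem:net}(i), $I$ is feasible.

\emph{Step 3: the events (E1) and (E2).} The probability of (E1) is at most $e^{-q^4/8}=o(\alpha)$. Short intervals exist only if $m\ge q^4$. In that case~\eqref{zupper} gives
\[
\alpha\ge\exp\bigl(-q^2/2-(1+o(1))qp\bigr).
\]
Since $\pen(4q^{-4})\sim2p$, Lemma~\ref{lem:net}(ii) bounds the sum of the probabilities in (E2) by $\exp(-q^2/2-(2-o(1))qp)=o(\alpha)$.

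\emph{Step 4: the events (E3).} A long interval in $\cN_h$ has $h>mq^{-4}/2$, and so $u(h)\le2q$. By~\eqref{count} there are at most $Cq^{10}$ long intervals. Each has $q\le w_J\le2q$.

Take long $J,J'$ with $|J|\le|J'|$, and put $r=\sqrt{|J|/|J'|}\in[\sqrt{|J|/m},1]$. The variance of $\bar\varepsilon_J-\bar\varepsilon_{J'}$ is at most $1/|J|+1/|J'|$. So the corresponding event has probability at most $2\bar\Phi(\xi)$, where
\[
\xi:=\frac{w_J+rw_{J'}}{\sqrt{1+r^2}}\ge\frac{q(1+r)}{\sqrt{1+r^2}}\ge q\sqrt{1+r}.
\]
We claim that $\xi\ge z+1$. We use $\sqrt{1+y}\ge1+0.4y$ for $0\le y\le1$, and distinguish three cases.

If $m\le q$, put $y=m^{-1/2}\in[q^{-1/2},3^{-1/2}]$. Then $r\ge y$ and $(1+y)(1-y^2)\ge1+y/12$. Hence
\[
\xi\sqrt{1-1/m}\ge q\sqrt{1+y/12}\ge q+\sqrt q/30\ge q+p+1.
\]

If $m>q$ and $|J|\ge mq^{-3/2}$, then $r\ge q^{-3/4}$, and so $\xi\ge q+0.4q^{1/4}\ge q+p+3$.

If $m>q$ and $|J|<mq^{-3/2}$, we use $w_{J'}\ge w_J/2$ and $1+r/2\ge\sqrt{1+r^2}$. Since $\pen(q^{-3/2})\sim\sqrt{3/2}\,p$, these give
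\[
\xi\ge w_J\ge q-1+\pen(q^{-3/2})\ge q+p+3.
\]

In each case~\eqref{zupper} proves the claim. By~\eqref{tails} and $q\le4z$, the probabilities in (E3) sum to at most $Cq^{20}e^{-z}\alpha=o(\alpha)$.
\end{proof}

Let $R(I)$ be the least number of cuts that divide $I$ into pieces that are feasible for the data $\varepsilon$. Its law depends only on $|I|$. Put $\nu_m=\E R([0,m))$.

\begin{lem}\label{lem:null}
For sufficiently small $\alpha$ we have $\nu_1=0$, $\nu_2=\alpha$, and $\nu_m\le9\gamma(\alpha)\le\alpha$ for all $m\ge3$.
\end{lem}

\begin{proof}
Clearly $\nu_1=0$, and $\nu_2=\alpha$ by~\eqref{pair}. Let $m\ge3$ and $I=[0,m)$. For each event $A$ of Lemma~\ref{lem:witness}, cut $I$ at the endpoints of the intervals that define $A$. This gives a nonrandom partition $\Pi_A$ of $I$ into at most five intervals. Since $R(I)=0$ when no event occurs,
\[
R(I)\le\sum_A\mathbf 1_A\Bigl(4+\sum_{Q\in\Pi_A}R(Q)\Bigr).
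\]
The event $A$ is determined by the means $\bar\varepsilon_Q$, $Q\in\Pi_A$. Each $R(Q)$ is determined by the residuals $(\varepsilon_i-\bar\varepsilon_Q)_{i\in Q}$, which are independent of all these means. With $\nu^*=\max_{k\le m}\nu_k<\infty$ and $\gamma=\gamma(\alpha)$, we obtain $\nu_k\le\gamma(4+5\nu^*)$ for $3\le k\le m$.

Take $\alpha$ so small that $9\gamma\le\alpha$. If $\nu^*>\alpha$, the maximum is attained at some $k\ge3$. Then $\nu^*\le4\gamma/(1-5\gamma)\le9\gamma\le\alpha$, a contradiction. So $\nu^*\le\alpha$, and $\nu_m\le9\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oer}]
Let $I_0,\ldots,I_K$ be the segments of $\mu$, and put $X=(\hat K-K)_+$. Partitioning each segment separately shows that $X\le\sum_kR(I_k)$. Lemma~\ref{lem:null} now gives (i). By Jensen's inequality,
\[
\OER=\E\left[\frac{X}{X+K+1}\right]\le\frac{\E X}{\E X+K+1}\le\frac{\alpha}{1+\alpha}.
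\]
If no segment has length two, the same argument gives $\OER\le9\gamma(\alpha)=o(\alpha)$.

For sharpness, take $K+1$ segments of length two and let all jump sizes tend to infinity. By~\eqref{pair}, $X$ converges in law to a binomial variable with parameters $K+1$ and $\alpha$. Letting $K\to\infty$ afterwards, the law of large numbers shows that OER tends to $\alpha/(1+\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prune}}\label{app:prune}

(i) Let $\mathcal T$ be certified, with $k$ points. On the cell $V$ of a false discovery $\mu$ is constant. Taking $c$ equal to this constant in $S_{k+1}(V)>q^*$ yields an interval $J\subset V$ with $|Z_J|>q^*+\pen((k+1)|J|/n)$. The cells are disjoint, so $\FD(\mathcal T)\le\min\{M_{k+1}(q^*),k\}$. Thus the maximum in (i) is at most $W(q^*)$, whose expectation is at most $\alpha$.

The final cell of a point of $\hat\cP$ contains the interval tested in~\eqref{rule}, and $|\hat\cP|\ge\hat k$. By monotonicity of $S$, the set $\hat\cP$ is certified. If the pilot is certified and has $r$ points, then $\cP_r=\cP$ and $\hat k=r$.

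(ii) Let $q\ge10$ and $\beta=Ce^{-(q-3)^2/2}$, with $C\ge1$ from Lemma~\ref{lem:net}(ii). Apply that lemma with $L=n/\rho$. If $M_\rho(q)\ge j$, there are $j$ disjoint intervals $J\in\cN$ with $|Z_J|>u(|J|)-1$. Sums over disjoint intervals are independent. A union bound over unordered $j$-tuples therefore gives
\[
\P\{M_\rho(q)\ge j\}\le\frac{(\beta\rho)^j}{j!},\qquad\rho>0,\ j\ge1.
\]

Suppose $W(q)>x>0$. Then for some $k$ the integer $j=\min\{M_{k+1}(q),k\}$ is positive and $k+1<j/x$. Since $M_\rho$ is nondecreasing in $\rho$, it follows that $M_{j/x}(q)\ge j$. Hence, for $x\ge2e\beta$,
\[
\P\{W(q)>x\}\le\sum_{j\ge1}\frac{(\beta j/x)^j}{j!}\le\sum_{j\ge1}\Bigl(\frac{e\beta}{x}\Bigr)^j\le\frac{2e\beta}{x}.
\]
If $q$ exceeds a suitable absolute constant, then $2e\beta\le1$. Integrating over $0<x<1$ gives
\[
\E W(q)\le2e\beta\Bigl(1+\log\frac1{2e\beta}\Bigr)\le Ce^{-(q-4)^2/2}.
\]
This is at most $\alpha$ for $q=\sqrt{2\log(1/\alpha)}+C'$, with $C'$ an absolute constant. \qed

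\subsection{Proof of Theorem~\ref{thm:power}}\label{app:power}

For $\tau\in\cG$ put $H_\tau=[\tau-h_\tau,\tau+h_\tau)$ and $D_\tau=\delta_\tau+4h_\tau$. By assumption the neighborhoods $\{t:|t-\tau|\le D_\tau\}$ are pairwise disjoint and contain neither $0$ nor $n$.

\begin{lem}\label{lem:keep}
If $\cP$ has a point within distance $\delta_\tau$ of $\tau\in\cG$, and $S_{k+1}(H_\tau)>q^*$, then $\cP_k$ has a point within distance $D_\tau$ of $\tau$.
\end{lem}

\begin{proof}
Suppose not, and drop the subscript $\tau$. Let $t_i$ be the last pilot point with $t_i\le\tau+\delta+2h$. Then $t_i\ge\tau-\delta$ and $t_{i+1}>\tau+\delta+2h$. When $t_i$ is visited, our supposition gives $t^-<\tau-\delta-4h$. Hence
\[
(t^-+t_i)/2<\tau-h,\qquad(t_i+t_{i+1})/2>\tau+h.
\]
The interval in~\eqref{rule} therefore contains $H_\tau$, and $t_i$ is retained. Since $|t_i-\tau|\le D$, this is a contradiction.
\end{proof}

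\begin{proof}[Proof of Theorem~\ref{thm:power}]
Call $\tau\in\cG$ \emph{weak} if $S_{g/2}(H_\tau)\le q^*$, and let $B$ be the number of weak points. Considering only the two halves of $H_\tau$ gives
\[
S_{g/2}(H_\tau)\ge\frac{\sqrt{h_\tau}}2\,\bigl|\bar Y_{[\tau,\tau+h_\tau)}-\bar Y_{[\tau-h_\tau,\tau)}\bigr|-\pen\Bigl(\frac{gh_\tau}{2n}\Bigr).
\]
By~\eqref{energy}, this is at least $q^*+x+\zeta/\sqrt2$ for a standard normal variable $\zeta$. Hence $\E B\le g\bar\Phi(\sqrt2\,x)\le ge^{-x^2}/2$.

(i) Suppose first that $N_0+B\le g/2$, and put $k=\lceil g/2\rceil$. At least $k$ points of $\cG$ are neither weak nor counted by $N_0$. In particular $|\cP|\ge k$. Lemma~\ref{lem:keep} gives $|\cP_k|\ge k$, so $\hat k\ge k$. A second application of the lemma, now with $\hat k$, gives $N\le N_0+B$. If instead $N_0+B>g/2$, then $N\le g<2(N_0+B)$. So $N\le2(N_0+B)$ always, and both inequalities follow.

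(ii) Suppose $|\cP|=K=g$ and $N_0=0$. Let $\tau_1<\cdots<\tau_K$ be the change-points. Then $|t_i-\tau_i|\le\delta_{\tau_i}$ for all $i$. Put $\tau_0=0$, $\tau_{K+1}=n$ and $\delta_0=\delta_n=0$. The assumption on the segment lengths gives
\[
|\tau_i-\tau_{i\pm1}|>\delta_{\tau_i}+\delta_{\tau_{i\pm1}}+4h_{\tau_i},
\]
so the cell of $t_i$ contains $H_{\tau_i}$. If also $B=0$, the pilot is certified and is returned unchanged. The event in (ii) therefore has probability at most $\P\{B>0\}\le Ke^{-x^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. Ser. B}, 57:289--300, 1995.

\bibitem{BR} G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.}, 2:963--992, 2008.

\bibitem{CRYZ} H.~Chen, H.~Ren, F.~Yao, and C.~Zou. Data-driven selection of the number of change-points via error rate control. \emph{J. Amer. Statist. Assoc.}, 118, 2023.

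\bibitem{DW} L.~Davis and G.~Walther. An optimal false discovery rate controlling procedure for changepoint detection. arXiv:2608.00219, 2026.

\bibitem{DS} L.~D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.}, 29:124--152, 2001.

\bibitem{FMS} K.~Frick, A.~Munk, and H.~Sieling. Multiscale change point inference. \emph{J. R. Stat. Soc. Ser. B}, 76:495--580, 2014.

\bibitem{Fry} P.~Fryzlewicz. Narrowest significance pursuit: inference for multiple change-points in linear models. \emph{J. Amer. Statist. Assoc.}, 119, 2024. arXiv:2009.05431.

\bibitem{LMS} H.~Li, A.~Munk, and H.~Sieling. FDR-control in multiscale change-point segmentation. \emph{Electron. J. Stat.}, 10:918--959, 2016. arXiv:1412.5844.

\bibitem{LL} Z.~Liu and H.~Li. Multiscale quantile regression with local error control. arXiv:2403.11356, version of March 2025.

\bibitem{NF} D.~T. Nguyen and W.~Fithian. Controlling the false discovery rate under a non-parametric graphical dependence model. arXiv:2506.24126, 2025.

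\bibitem{RW} C.~Rivera and G.~Walther. Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. \emph{Scand. J. Stat.}, 40:752--769, 2013.

\bibitem{Su} W.~J. Su. The FDR-linking theorem. arXiv:1812.08965, 2018.

\bibitem{VFLR} N.~Verzelen, M.~Fromont, M.~Lerasle, and P.~Reynaud-Bouret. Optimal change-point detection and localization. \emph{Ann. Statist.}, 51, 2023. arXiv:2010.11470.

\bibitem{Wal} G.~Walther. Optimal and fast detection of spatial clusters with scan statistics. \emph{Ann. Statist.}, 38:1010--1033, 2010.

\bibitem{WBRC} Z.~Wei, Y.~Bao, H.~Ren, and N.~Chen. Interval localization for multiple change-points with error rate control. arXiv:2610.10271, 2026.

\end{thebibliography}

\end{document}
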